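\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qst}[thm]{Question}
\newtheorem*{mainthm}{Theorem A}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Out}{\mathrm{Out}}
\newcommand{\IW}{\mathcal{IW}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\LW}{\mathcal{LW}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Five-vertex ideal Whitehead graphs in $\Out(F_3)$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masur and Smillie determined the singularity data of pseudo-Anosov homeomorphisms. Toward an analogue for free groups, Pfaff showed that all but three of the twenty-one connected simplicial graphs on five vertices are ideal Whitehead graphs of fully irreducible elements of $\Out(F_3)$. We give a short proof of both halves of her theorem, checkable by hand. Fold sequences are recorded as sequences of triples of vertices. One argument about pendant vertices then excludes the three exceptions, and four short sequences produce all the remaining graphs except the pentagon, which comes from a single fold.
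\end{abstract}

\maketitle

\section{Introduction}

Write $F_r$ for the free group of rank $r$. An element $\phi$ of its outer automorphism group $\Out(F_r)$ is \emph{fully irreducible} if no nontrivial proper free factor has a $\phi$-periodic conjugacy class. This paper concerns the realization problem for a conjugacy invariant of such elements, the ideal Whitehead graph $\IW(\phi)$.

\subsection{Main result}

Handel and Mosher introduced this invariant in \cite{hm11} and raised the following question.

\begin{qst}
Which graphs are \emph{achieved} in rank $r$, that is, are isomorphic to the ideal Whitehead graph of a fully irreducible element of $\Out(F_r)$?
\end{qst}

There are twenty-one connected simplicial graphs on five vertices. Three of them are the \emph{star}, the \emph{cricket} and the \emph{bull}, with respective edge sets
\[
\{12,13,14,15\},\qquad \{12,13,23,14,15\},\qquad \{12,13,23,14,25\}.
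\]
We give a new proof of the following theorem of Pfaff \cite{pIII}.

\begin{mainthm}
A connected simplicial graph on five vertices is achieved in rank $3$ if and only if it is not the star, the cricket or the bull. Thus exactly eighteen of the twenty-one graphs are achieved.
\end{mainthm}

\subsection{Context}

The ideal Whitehead graph records how the leaves of the attracting lamination meet at its singularities. For a pseudo-Anosov homeomorphism it is a union of polygons, and Masur and Smillie \cite{ms93} determined the possible singularities. For free groups many other graphs occur. In rank $3$, the connected graphs on five vertices correspond to a single singularity of index $-\frac32$, just short of the total index $-2$ of the surface case.

\subsection{Related work}

The only earlier proof of Theorem A that we know is Pfaff's, in the series \cite{pI,pII,pIII} (see also \cite{pt}). The three exceptions are excluded in \cite{pI}. That paper develops lamination train track structures and a birecurrence condition on them, which rules out the star, and then computes an automaton of such structures for each of the other two graphs. In \cite{pIII} eighteen automorphisms are listed, one for each remaining graph. For each of them the reader is left to verify irreducibility, the Whitehead graph, and the absence of periodic Nielsen paths. Later work treats higher ranks \cite{kp15,pIV} and more general automata \cite{p24}.

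We keep several of Pfaff's ideas. The passage to a rose and the factorization into Nielsen folds are her ideal decompositions \cite[Proposition 3.3]{pI}; see also the admissible sequences of Kapovich and Pfaff \cite{kp15}. Following the turn made by each fold, and inserting folds to supply missing edges, come from \cite{pII,pIII}. Blocks of folds that prevent Nielsen paths appear in \cite{pII}, and as legalizing maps in \cite{cl15,akp19}. Our primitivity argument is the one familiar from Rauzy induction. Everything of this kind that we need is proved below. We quote only Stallings' folding theorem and the four general facts of Subsection \ref{ss:facts}.

The simplification comes from labeling directions by the vertices of the ideal Whitehead graph, rather than by the letters of a basis. A single two-line rule (Definition \ref{d:it}) then governs the folds for all graphs at once. The automaton computations are replaced by one obstruction (Proposition \ref{p:obstruction}). The eighteen Nielsen path searches are replaced by one calculation with three folds (Lemma \ref{l:prevent}), which does not depend on the graph, and one for the pentagon. Seventeen of the examples are replaced by a table of four rows.

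\section{Preliminary definitions and notation}

\subsection{Train track maps and Whitehead graphs}

Let $\Gamma$ be a finite connected graph without vertices of valence one. A \emph{direction} is a germ of an oriented edge at its initial vertex, and a \emph{turn} is an unordered pair of distinct directions at one vertex. We write $\bar e$ for the reverse of an oriented edge $e$, and also write $e$ for its initial direction. A reduced path $ee'$ \emph{takes} the turn $\{\bar e,e'\}$. A \emph{graph map} $g$ sends vertices to vertices and edges to nontrivial reduced edge paths. It induces a map $Dg$ of directions.

A graph map $g\colon\Gamma\to\Gamma$ is a \emph{train track map} if it is a homotopy equivalence and $g^k(e)$ is reduced for every edge $e$ and all $k\geq1$. A turn is \emph{illegal} if some power of $Dg$ identifies its two directions, and \emph{legal} otherwise. A reduced path is \emph{legal} if it takes only legal turns. We call $g$ \emph{primitive} if some power maps every edge over every edge; as usual, $g$ is then parametrized to stretch a suitable metric uniformly.

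Let $g$ be a primitive train track map. A \emph{leaf segment} is a subpath of some $g^k(e)$. By primitivity, each leaf segment occurs in $g^k(e)$ for every $e$ and all large $k$, and can be prolonged arbitrarily far in both directions as a leaf segment. The \emph{local Whitehead graph} $\LW(g,v)$ has the directions at $v$ as vertices and the turns at $v$ taken by leaf segments as edges. The \emph{stable Whitehead graph} $\SW(g,v)$ is the subgraph induced on the $Dg$-periodic directions. Neither changes when $g$ is replaced by a power. On a rose we omit $v$.

\subsection{Periodic Nielsen paths and quoted results}\label{ss:facts}

A \emph{periodic Nielsen path} (pNP) is a nontrivial reduced path $\rho$ such that $g^k(\rho)$ is homotopic to $\rho$ rel endpoints for some $k\geq 1$. Its endpoints need not be vertices. In (F1)--(F3), $g$ is a primitive train track map.

\begin{enumerate}
\item[(F1)] If $g$ has a pNP, then it has one of the form $\bar\alpha\beta$, where $\alpha,\beta$ are nontrivial legal paths whose initial directions form an illegal turn \cite[Lemma 3.4]{bh92}.

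\item[(F2)] If $g$ has no pNP and its local Whitehead graphs are connected, then $g$ represents a fully irreducible outer automorphism. This is the criterion of \cite[Proposition 4.1]{pII}. It also follows from \cite[Proposition 4.4]{k14}, since a periodic conjugacy class gives a closed pNP.

\item[(F3)] If $g$ has no pNP and represents a positive power of a fully irreducible $\phi$, then $\IW(\phi)$ is the disjoint union of those graphs $\SW(g,v)$ that have at least three vertices \cite{hm11}.

\item[(F4)] Let $\phi\in\Out(F_r)$ be fully irreducible and \emph{nongeometric}, that is, not induced by a surface homeomorphism. If the components of $\IW(\phi)$ have $k_1,\dots,k_m$ vertices and $\sum(k_i-2)<2r-2$, then some positive power of $\phi$ is represented by a primitive train track map with no pNP. This is the index characterization of ageometric outer automorphisms \cite{gl95,bf94,gjll}; see also \cite{hm07,hm11}.
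\end{enumerate}

From \cite{s83} we use that, after subdivision, a graph map is a composition of folds followed by an immersion. If an immersion between graphs without valence-one vertices is a homotopy equivalence, then it is a homeomorphism.

\section{Itineraries}

\subsection{Triples and folds}

Let $V=\{1,\dots,5\}$. A \emph{triple} is a word $T=sqp$ in three distinct elements of $V$. We write $T^c$ for the pair $V\setminus\{s,q,p\}$.

\begin{df}\label{d:it}
The triple $s'q'p'$ \emph{follows} $T=sqp$ if one of these conditions holds:
\begin{align*}
\text{(stay)}\qquad & p'=p \ \text{ and }\ \{s',q'\}=\{s,q\};\\
\text{(move)}\qquad & \{q',p'\}=T^c \ \text{ and }\ s'\in\{s,q\}.
\end{align*}
An \emph{itinerary} is a periodic sequence of triples $T_n=s_nq_np_n$, $n\in\mathbb Z$, in which each $T_{n+1}$ follows $T_n$. Its \emph{graph} is the simplicial graph on $V$ with edges $p_nq_{n+1}$, $n\in\mathbb Z$.
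\end{df}

A \emph{labeled rose} is a rose with three petals whose six directions are labeled bijectively by $V\cup\{0\}$. We name a petal by its pair of labels, and identify labeled roses that have the same petals. Let $e_i$ be the oriented petal with initial direction $i$.

For $T=sqp$, let $R(T)$ be the labeled rose with petals $\{s,0\}$, $\{q,p\}$ and $T^c$. If $R'$ is either $R(sqp)$ or $R(qsp)$, define the \emph{fold}
\[
f_T\colon R'\to R(T),\qquad e_s\mapsto e_se_q,\qquad e_q\mapsto e_q,\qquad e_i\mapsto e_i\quad(i\in T^c).
\]
It is a homotopy equivalence. In $R'$ the petals $e_s,e_q$ end at the directions $0,p$ in some order, and both of their images end at $p$. Hence:
\begin{equation}\label{e:fold}
\text{$Df_T$ fixes $V$ pointwise and sends $0$ to $p$; the petal images take just one turn, $\{0,q\}$.}
\end{equation}
The rose $R(s'q'p')$ is one of the two choices of $R'$ exactly when $\{s,q\}=\{s',t\}$ for some $t$, and $\{q',p'\}$ is $T^c$ or $\{t,p\}$. Therefore:
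\begin{equation}\label{e:follow}
\text{$s'q'p'$ follows $sqp$}\iff R(s'q'p')\in\{R(sqp),R(qsp)\}\ \text{ and }\ q'\neq p.
\end{equation}

Given an itinerary of period $N$, put $R_n=R(T_n)$ and $f_n=f_{T_n}\colon R_{n+1}\to R_n$. The \emph{map of the itinerary} is
\[
g=f_0f_1\cdots f_{N-1}\colon R_0\to R_0,
\]
with $f_{N-1}$ applied first. The itinerary is \emph{reducible} if some pair of elements of $V$ is a petal of every $R_n$, and \emph{irreducible} otherwise.

Call $\{0,p_{n-1}\}$ the \emph{illegal turn} of $R_n$, and call its other turns legal. By \eqref{e:fold}, $f_n$ sends legal turns to turns inside $V$, which are legal. It sends petals to legal paths, because $q_n\neq p_{n-1}$. So \emph{every $f_n$ sends legal paths to legal paths}. Since $Dg$ fixes $V$ pointwise and sends $0$ to $p_{-1}$, legality in $R_0$ agrees with legality for $g$.

\begin{lem}\label{l:map}
Let an itinerary have graph $\G$ and map $g$. Then $g$ is a train track map, and it is primitive if and only if the itinerary is irreducible. In that case $\SW(g)=\G$, and $\LW(g)$ is $\G$ together with the edge $0q_0$.
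\end{lem}

\begin{proof}
The paths $g^k(e)$ are legal, so $g$ is a train track map. Every turn they take is created by one of the folds in $g^k=f_0\cdots f_{kN-1}$, and every fold contributes because the folds are surjective. By \eqref{e:fold}, $f_n$ creates $\{0,q_n\}$, and for $n\geq1$ the image of this turn in $R_0$ is $\{p_{n-1},q_n\}$. The set of periodic directions is $V$. This gives both Whitehead graphs.

A pair in $V$ that is a petal of every $R_n$ contains no $s_n$, so each $f_n$ maps it to itself. Thus a reducible itinerary has a nonprimitive map.

Now let the itinerary be irreducible. Identify the petals $e_{s_n},e_{q_n},T_n^c$ of $R_{n+1}$ with the petals of the same names in $R_n$. After replacing $N$ by a multiple, these identifications compose to the identity over a period. Let $\ell_n$ be the petal $e_{s_n}$, which carries the label $0$ in $R_n$. Then $\ell_{n+1}$ is $e_{s_n}$ or $e_{q_n}$. So $f_n$ maps each petal over itself and maps $\ell_n$ over $\ell_{n+1}$. It follows that $g$ maps each petal over itself and maps $\ell_n$ over $\ell_{n+1}$ for every $n$. A petal that never carries the label $0$ has the same labels in every $R_n$, so all three petals occur in the periodic sequence $(\ell_n)$. Hence $g$ is primitive.
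\end{proof}

\subsection{From outer automorphisms to itineraries}

\begin{prop}\label{p:converse}
Let $\phi\in\Out(F_3)$ be fully irreducible and nongeometric, with $\IW(\phi)$ a connected graph on five vertices. Then $\IW(\phi)$ is isomorphic to the graph of an irreducible itinerary.
\end{prop}

\begin{proof}
By (F4) and (F3), there are a primitive train track map $g\colon\Gamma\to\Gamma$ and a vertex $v$ with $\SW(g,v)\cong\IW(\phi)$. Pass to a power so that $g$ fixes $v$ and its five periodic directions, and sends some other point to $v$.

\smallskip
\emph{Step 1: we may assume that $\Gamma$ is a rose.}
Subdivide and factor $g$ into Stallings folds. Each intermediate graph has rank three. It has no vertex of valence one, since every point is interior to the image of a leaf segment, and these images are reduced. In particular the final immersion is a homeomorphism.

The five fixed directions remain distinct throughout, so the image of $v$ always has valence at least five. Suppose its valence is always five. Then no fold is based at it. Since $g^{-1}(v)\neq\{v\}$, some fold identifies it with another vertex $u$. This fold identifies only one direction at $u$ with one of the five, and a second direction at $u$ supplies a sixth, a contradiction. So some intermediate graph $R$ has valence at least six at the image of $v$. Since $\sum(\text{valence}-2)=4$, the graph $R$ is a subdivided rose.

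Write $g=kh$ with $h\colon\Gamma\to R$ and $k\colon R\to\Gamma$, and put $g'=hk$. A petal $e$ of $R$ is a subpath of $h(\gamma)$ for some leaf segment $\gamma$: take $\gamma$ long and centered at a preimage of an interior point of $e$. Then $(g')^n(e)$ is a subpath of the reduced path $h(g^n(\gamma))$. Conversely, $(g')^{n+1}(e)=h(g^n(k(e)))$ contains the $h$-image of any given leaf segment once $n$ is large. Thus $g'$ is a primitive train track map, and its leaf segments are the subpaths of $h$-images of leaf segments of $g$.

Consequently both $h$ and $k$ send leaf segments to leaf segments. They induce inverse bijections between the five fixed directions at $v$ and five directions of $R$, which are therefore fixed by $Dg'$. The sixth direction of $R$ is not periodic, for otherwise $g'$ would be an immersion and hence a homeomorphism. So $\SW(g')\cong\SW(g,v)$. Replace $g$ by $g'$, label the fixed directions by $V$, and label the sixth by $0$.

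\smallskip
\emph{Step 2: $g$ is a composition of folds $f_T$, without cancellation.}
We prove this for every graph map $h\colon R'\to R$ of labeled roses that is a homotopy equivalence and has $Dh$ fixing $V$ pointwise. We induct on the total length of the petal images. If $Dh(0)=0$, then $h$ is an immersion, hence a homeomorphism preserving labels, that is, the identity.

Otherwise $Dh(0)=p\in V$, and the distinct paths $h(e_0)$ and $h(e_p)$ begin with the same edge. One of them is a proper prefix of the other. If not, folding the maximal initial segments of $e_0$ and $e_p$ with equal images would give a graph with a trivalent vertex, on which $h$ induces an immersion, and hence a homeomorphism onto the rose $R$.

In particular $e_p\neq\bar e_0$. Of $e_0$ and $e_p$, let the one with the longer image end at the direction $s$, and let the other end at $q$. Then $R'$ is $R(sqp)$ or $R(qsp)$, and $h(e_s)=w\,h(e_q)$ for a nontrivial path $w$. So $h=h'f_{sqp}$, where $h'\colon R(sqp)\to R$ sends $e_s$ to $w$, sends $e_q$ to $h(e_q)$, and agrees with $h$ on the third petal. The map $Dh'$ fixes $V$ pointwise and the total length has dropped, so induction applies.

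\smallskip
\emph{Step 3: the triples form an itinerary.}
Write $g=f_0\cdots f_{N-1}$ with $f_n=f_{T_n}$, and extend the indices periodically. The fold $f_{n+1}$ creates the turn $\{0,q_{n+1}\}$. If $q_{n+1}=p_n$, then $f_n$ would collapse this turn, and some $g^2(e)$ would not be reduced. So $(T_n)$ is an itinerary by \eqref{e:follow}. By Lemma \ref{l:map}, it is irreducible and its graph is $\SW(g)$.
\end{proof}

\section{Unachieved graphs}

A vertex of valence one is called \emph{pendant}.

\begin{prop}\label{p:obstruction}
If the graph $\G$ of an irreducible itinerary has at least two pendant vertices, then $\G$ is a subgraph of the complete bipartite graph $K_{2,3}$.
\end{prop}

\begin{proof}
A stay preserves the petal $T^c$, so an irreducible itinerary contains moves. Cut it at the moves into consecutive blocks. All triples in the $k$th block have the same last entry $x_k$ and the same complementary pair $C_k$. The definition of a move gives
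\begin{equation}\label{e:blocks}
x_{k-1},\,x_{k+1}\in C_k,\qquad C_k\cap C_{k+1}=\varnothing .
\end{equation}
Write $C_k=\{x_{k+1},y_k\}$. The move out of block $k$ contributes the edge $x_ky_k$ to $\G$. The stays in block $k$ contribute edges from $x_k$ to vertices outside $C_k$. So every edge joins some $x_k$ to a vertex other than $x_{k+1}$. If the $x_k$ take only two values, then these alternate, and every edge contains exactly one of them. In that case $\G\subseteq K_{2,3}$.

Suppose instead that the $x_k$ take at least three values. We show that the itinerary is reducible. There is a $k$ with $x_{k-1}\neq x_{k+1}$. For each such $k$ we have $y_k=x_{k-1}$, so $x_{k-1}x_k$ is an edge. For every other $k$, the pairs $x_{k-1}x_k$ and $x_kx_{k+1}$ coincide. By descending induction and periodicity, all the pairs $x_{k-1}x_k$ are edges. Hence
\begin{equation}\label{e:nbrs}
\text{both elements of $C_k$ are neighbors of $x_k$.}
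\end{equation}

In particular no $x_k$ is pendant. We may therefore assume that the pendant vertices are $4$ and $5$, that every $x_k$ lies in $\{1,2,3\}$, and that $(x_{-1},x_0,x_1)=(1,3,2)$. By \eqref{e:blocks}, $C_0=\{1,2\}$, and each of $C_{-1}$ and $C_1$ contains a pendant vertex. By \eqref{e:nbrs} we may assume that $14$ and $25$ are edges. They are then the only edges at $4$ and $5$.

If $x_k=3$, then $C_k=\{1,2\}$ by \eqref{e:nbrs}, and so $x_{k+2}=3$ by \eqref{e:blocks}. Thus $C_k=\{1,2\}$ for all even $k$, and $\{1,2\}$ is a petal throughout the even blocks.

Now let $k$ be odd, so that $x_k\in\{1,2\}$. By symmetry assume $x_k=2$. Then $C_k=\{3,5\}$ by \eqref{e:blocks} and \eqref{e:nbrs}, so each triple of the block is $412$ or $142$. The first is $412$, because its last two entries form $C_{k-1}$. A stay leading to $142$ would contribute the edge $24$, which is not in $\G$. So every triple of the block is $412$, and $\{1,2\}$ is again a petal. The itinerary is reducible, a contradiction.
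\end{proof}

\section{Constructing representatives}

\subsection{Preventing Nielsen paths}

Two distinct legal rays starting at the vertex of a rose \emph{part} at the turn formed by their first differing edges. Their images under our maps are again distinct legal rays, because the maps are homotopy equivalences preserving legality. If two rays part at a legal turn, then so do their images.

For a primitive train track map $g$ of a rose, call a pair of such rays \emph{persistent} if their images under $g^k$ part at an illegal turn for every $k\geq0$. Then
\begin{equation}\label{e:persistent}
\text{if $g$ has no persistent pair, it has no pNP.}
\end{equation}
Indeed, take a pNP $\bar\alpha\beta$ as in (F1), and prolong $\alpha$ and $\beta$ to legal rays. If this pair were not persistent, $g^k(\bar\alpha\beta)$ would reduce to a legal path for all large $k$. But it reduces to $\bar\alpha\beta$ for infinitely many $k$.

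\begin{df}
An itinerary is \emph{good} if $p_0\neq3$, $T_1=T_2=123$, $s_3=2$, and $s_n=5$ for some $n$.
\end{df}

\begin{lem}\label{l:prevent}
If the graph $\G$ of a good itinerary is connected, then $\G$ is achieved in rank $3$.
\end{lem}

\begin{proof}
The petals of $R_1$ inside $V$ are $\{2,3\}$ and $\{4,5\}$. The first is not a petal of $R_3$, and the second is not a petal of $R_n$ when $s_n=5$. So the itinerary is irreducible. By Lemma \ref{l:map}, its map $g$ is a primitive train track map, $\SW(g)=\G$, and $\LW(g)$ is connected. By (F2), (F3) and \eqref{e:persistent}, it remains to exclude persistent pairs. Taking the period $N\geq4$, it suffices to show that $f_1f_2f_3$ sends any two distinct legal rays in $R_4$ to rays that part at a legal turn of $R_1$.

We have $R_1=R_2=R(123)$ and $R_3=R(213)$. In each of these roses put $x=\bar e_1$ and $y=\bar e_2$. Both $f_1$ and $f_2$ send $x$ to $yx$ and fix the other two petals. The illegal turn of $R_3$ is $\{3,0\}=\{x,y\}$.

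We may assume that the $f_3$-images of the two rays part at this turn. After deleting their common prefix, they read
\[
x\cdots\qquad\text{and}\qquad yz\cdots
\]
for some oriented petal $z$. Here $z\neq y$. For $yy$ takes the turn $\{2,0\}$ of $R_3$, whereas by \eqref{e:fold} the only turn containing $0$ that an $f_3$-image can take is $\{0,q_3\}$, and $q_3\neq s_3=2$.

Now apply $f_1f_2$, which sends $x$ to $yyx$. The first ray becomes $yyx\cdots$. The second becomes $yyyx\cdots$ if $z=x$, and $yz\cdots$ otherwise. In either case they part at the turn $\{y,z\}$. In $R_1$ the direction $y$ has label $3$, so it does not belong to the illegal turn $\{0,p_0\}$. Hence $\{y,z\}$ is legal.
\end{proof}

\subsection{Four itineraries}

Immediately after a triple $sqp$ of an itinerary we may insert $sqp$ or $qsp$. This is a stay, and it contributes the edge $pq$ or $ps$ respectively. The inserted triple has the same last entry $p$ and the same set $\{s,q\}$, so the next triple still follows it and contributes the same edge as before. Thus \emph{at a triple $sqp$ we may add either or both of the edges $ps$ and $pq$, without changing the rest of the graph}.

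The table lists one period $T_1,\dots,T_N$ of each of four good itineraries, so that $T_0$ is the last triple listed. Below each triple $T_n$ is the edge $p_nq_{n+1}$. The first column names the resulting graph.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|ccccccccc|l}
graph & \multicolumn{9}{c|}{triples and edges} & optional edges\\
\hline
path    & 123 & 123 & 254 & 524 & 213 & 154 & & & & \\
        & 32  & 35  & 42  & 41  & 35  & 42  & & & & \\
\hline
fork    & 123 & 123 & 213 & 154 & 523 & 514 & & & & 41, 45 at 514\\
        & 32  & 31  & 35  & 42  & 31  & 42  & & & & \\
\hline
dart    & 123 & 123 & 213 & 154 & 532 & 514 & & & & 25 at 532\\
        & 32  & 31  & 35  & 43  & 21  & 42  & & & & \\
\hline
tadpole & 123 & 123 & 254 & 513 & 142 & 153 & 524 & 213 & 145 & 31 at 513; \ 21, 24 at 142;\\
        & 32  & 35  & 41  & 34  & 25  & 32  & 41  & 34  & 52  & 51, 54 at 145
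\end{tabular}
\end{center}

\begin{lem}\label{l:families}
The following graphs on $V$ are achieved in rank $3$:
\begin{enumerate}
\item the path, with edges $53,32,24,41$;
\item the fork, with edges $31,32,35,42$, together with any subset of $\{41,45\}$;
\item the dart, made of the triangles $231$ and $234$ and the edge $35$, with or without the edge $25$;
\item every simplicial graph containing the tadpole, which is made of the triangle $235$ and the edges $34$ and $41$.
\end{enumerate}
\end{lem}

\begin{proof}
Each is a graph from the table with some optional edges added. For (4), note that all five edges missing from the tadpole are optional. The insertions take place after $T_3$ and do not change the last entry of the last triple, so the itineraries remain good. Apply Lemma \ref{l:prevent}.
\end{proof}

\begin{ex}
In the second row put $a=e_1$, $b=e_2$, $c=e_5$. The folds $f_1,\dots,f_6$ are $a\mapsto ab$ (twice), $b\mapsto ba$, $a\mapsto ac$, $c\mapsto cb$ and $c\mapsto ca$. Their composition $f_1\cdots f_6$, whose ideal Whitehead graph is the fork, is
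\[
a\mapsto ab^2c,\qquad b\mapsto bab^2,\qquad c\mapsto cbab^2ab^2c .
\]
\end{ex}

\subsection{The pentagon}

\begin{lem}\label{l:pentagon}
The cycle of length five is achieved in rank $3$.
\end{lem}

\begin{proof}
On the rose with petals $a,b,c$, consider the homotopy equivalence
\[
g\colon\quad a\mapsto b,\qquad b\mapsto c,\qquad c\mapsto\bar b\bar a .
\]
The map $Dg$ permutes $(a,b,c,\bar b,\bar c)$ cyclically and sends $\bar a$ to $\bar b$, so the only illegal turn is $\{c,\bar a\}$. The petal images take only the legal turn $\{b,\bar a\}$, so $g$ is a train track map. It is primitive, since $g^5$ maps every petal over every petal. The turn $\{b,\bar a\}$ maps to $\{c,\bar b\}$, whose orbit is a pentagon. So $\SW(g)$ is a pentagon and $\LW(g)$ is connected. By (F2), (F3) and \eqref{e:persistent}, it remains to exclude persistent pairs.

With its common prefix deleted, a persistent pair has the form $(c\alpha,\bar a\beta)$. The images of these rays are $\bar b\bar a\,g(\alpha)$ and $\bar b\,g(\beta)$. No image begins with $\bar a$, so $(g(\beta),\bar a\,g(\alpha))$ is another persistent pair of the same form. Thus any prefix forced on $c\alpha$ in all such pairs is also forced on $g(\beta)$, and any prefix forced on $\beta$ is also forced on $g(\alpha)$. Each of $a,b,c,\bar c$ has a unique $Dg$-preimage, so we obtain in turn
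\begin{align*}
g(\beta)&=c\cdots, &&\text{hence}\quad \beta=b\cdots;\\
g(\alpha)&=b\cdots, &&\text{hence}\quad \alpha=a\cdots;\\
g(\beta)&=ca\cdots, &&\text{hence}\quad \beta=b\bar c\cdots;\\
g(\alpha)&=b\bar c\cdots, &&\text{hence}\quad \alpha=a\bar b\cdots.
\end{align*}
The last line forces $g(\beta)=ca\bar b\cdots$. But $g(b\bar c)=cab$, a contradiction.
\end{proof}

\section{Achieved graphs in rank 3}

\begin{thm}[Theorem A]
A connected simplicial graph $\G$ on five vertices is achieved in rank $3$ if and only if it is not the star, the cricket or the bull.
\end{thm}

\begin{proof}
The star, the cricket and the bull each have at least two pendant vertices. In particular they are not unions of polygons, so they do not come from surface homeomorphisms. Each has a triangle or a vertex of valence four, so none is a subgraph of $K_{2,3}$. By Propositions \ref{p:converse} and \ref{p:obstruction}, none is achieved.

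Let $\G$ be any of the other graphs. We show that Lemma \ref{l:families} or Lemma \ref{l:pentagon} applies.

\emph{Suppose that $\G$ has no triangle.} If it is not bipartite, it contains a $5$-cycle. This cycle has no chord, so $\G$ is the pentagon. If $\G$ is bipartite, its parts have sizes two and three, since it is not the star. If a vertex of the smaller part has valence three, then $\G$ is as in Lemma \ref{l:families}(2). Otherwise connectedness forces both vertices of that part to have valence two, and $\G$ is the path.

\emph{Suppose that $\G$ has a triangle and an edge disjoint from it.} Being connected, $\G$ then contains the tadpole, and Lemma \ref{l:families}(4) applies.

\emph{Suppose finally that $\G$ has a triangle $xyz$, and that every edge meets every triangle.} The other two vertices $u,w$ are not adjacent. They are not both pendant, since $\G$ is neither the cricket nor the bull. So we may assume that $u$ is adjacent to $x$ and $y$. The pair $wz$ misses the triangle $uxy$, so it is not an edge, and we may assume that $wx$ is an edge. Then $uz$ is not an edge, since $wx$ would miss the triangle $uyz$. So $\G$ consists of the triangles $xyz$ and $xyu$, the edge $xw$, and possibly the edge $yw$. Lemma \ref{l:families}(3) applies.
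\end{proof}

\end{document}
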